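\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}

\def\BQ{\mathbb Q}
\def\A{\mathcal A}
\def\e{\varepsilon}
\def\Zrat{Z^{\mathrm{rat}}}
\def\Zc{\check Z}
\def\fp{\mathfrak p}
\def\tp{\tau_{\mathfrak p}}
\def\Wh{\mathrm{Wh}^{\varepsilon}}
\def\Par{\operatorname{Par}}

\begin{document}

\title{Whitehead doubling persists, by counting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis proved that when a knot is tied into two antiparallel strands of a
fixed pattern, the $2n$-vertex part of the rational Kontsevich integral of the
result is a Vassiliev invariant of type $2n$ of that knot, governed in top
degree by the Alexander polynomial. We give a short proof that uses no claspers
and no null moves. We untie the pattern inside its solid torus, and then count
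trivalent vertices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

The Kontsevich integral of a knot is a series of unitrivalent graphs, which may
be sorted by their number of loops. The one-loop terms amount to the Alexander
polynomial \cite{BG,KSA}. Rozansky conjectured that the terms with any fixed
larger number of loops sum to trivalent graphs with rational functions on their
edges \cite{Ro}. Kricker proved this by presenting the knot as surgery on a
link in the complement of an unknot \cite{Kr1}. Garoufalidis and Kricker then
turned his formula into an invariant $\Zrat$ of knots \cite{GK1}. We write
$Q_n$ for the part of $\Zrat$ that has $2n$ trivalent vertices. Its values lie
in a vector space over $\BQ$.

In \cite{Ga}, Garoufalidis described how $Q_n$ of a satellite depends on the
companion, and deduced that $Q_1$ survives Whitehead doubling. His argument
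compares three equivalence relations on knots, generated by crossing changes,
$\Delta$-moves and null moves. It rests on two substantial theorems. One is
that $Q_n$ is of finite type for the null move \cite{GR,GK1}. The other is the
theorem of Goussarov and Habiro that relates $n$-equivalence to Vassiliev
invariants \cite{Gu,Ha}.

Several related results are known. There are satellite formulas for the
ordinary Kontsevich integral, due to Suetsugu and to Massuyeau and Moussard;
see \cite{MM}. They do not immediately apply to $Q_n$, because the hair map,
which recovers the Kontsevich integral from $\Zrat$, has a kernel \cite{PM}.
Bar-Natan and van der Veen have a Whitehead doubling formula for a quantum
group analogue of $Q_1$ \cite[Theorem 55]{BV}. Closest in method to this note
are the computations of Ohtsuki \cite{Oh} and Yamaguchi \cite{Y1,Y2}, who
evaluate the surgery formula on links built from the spine of a Seifert
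surface. In particular, \cite{Y1} finds the 3-loop polynomial of untwisted
Whitehead doubles.

\subsection{Statement of the results}

Knots are oriented and have framing $0$. A \emph{pattern} $\fp=(K_0,B)$ is a
knot $K_0\subset S^3$ together with a ball $B$ that it crosses in parallel
unknotted arcs, as many in one direction as in the other. (The patterns of
\cite{Ga} have two arcs.) Tying a knot $K$ into this bundle of arcs, with
framing $0$, produces a knot $\tp(K)$. Let $\Delta_K$ be the Alexander
polynomial, with Conway's normalization, and put
\[
a(K)=\frac14\,\frac{d^2}{dh^2}\Big|_{h=0}\Delta_K(e^h).
\]
This Vassiliev invariant of degree $2$ is half the $z^2$ coefficient of the
Conway polynomial. Our purpose is to reprove the following theorem.

\begin{theorem}[Garoufalidis \cite{Ga}]\label{thm.1}
Fix a pattern $\fp$, and let $\phi_n(K)=Q_n(\tp(K))$.

{\rm(i)} For every $n\ge1$, $\phi_n$ is a Vassiliev invariant of type $2n$, and
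its degree $2n$ part belongs to the algebra of Alexander--Conway coefficients.
That is, $\phi_n$ is a polynomial in the Conway coefficients of $K$ plus an
invariant of type $2n-1$.

{\rm(ii)} There is a vector $c_\fp$, depending only on $\fp$, such that
\[
Q_1(\tp(K))=Q_1(\tp(\mathrm{unknot}))+a(K)\,c_\fp .
\]
\end{theorem}

The proof also computes $c_\fp$ for the untwisted Whitehead double $\Wh(K)$,
whose clasp is made by $\e=\pm1$ right-handed full twists. Write
$f\otimes g\otimes h$ for the theta graph with labels $f,g,h$ on its three
edges.

\begin{corollary}[\cite{Ga}]\label{cor.1}
For every knot $K$,
\[
Q_1(\Wh(K))=\e\,a(K)\cdot 1\otimes1\otimes(t+t^{-1}-2),
\]
and this is nonzero whenever $a(K)\neq0$.
\end{corollary}

Here is the idea. If $K_0$ is untied \emph{inside its solid torus}, then $K$
moves off the knot and onto the surgery link, where it appears as a bundle of
parallel strands. So $\Zrat(\tp(K))$ is a linear function of the Kontsevich
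integral of $K$. No step in the surgery formula destroys a trivalent vertex,
so only diagrams with at most $2n$ vertices affect $Q_n$. These have degree at
most $2n$, with equality only for products of wheels.

Untying is Kricker's device \cite{Kr1}, and keeping track of trivalent vertices
through a surgery formula is familiar from the universality of the LMO
invariant \cite{Le,BGRT}. The last observation, about wheels, also concludes
the proof in \cite{Ga}. What we contribute is the direct passage to it, which
replaces both of the theorems mentioned above. Besides the definition of
$\Zrat$, we use only three standard properties of the Kontsevich integral.

\section{Proofs}

We first fix notation and state what we use. A \emph{vertex} of a diagram is a
trivalent vertex not on the skeleton, and a \emph{leg} is a univalent one. The
\emph{degree} is half the total number of vertices and legs. A \emph{strut} is
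a component without vertices, and $w_j$ is the wheel with $j$ legs. Spaces of
diagrams are completed by degree, and $F_k$ denotes the series of diagrams that
have at least $k$ vertices.

Let $\chi\colon\A(\star_X)\to\A(\uparrow_X)$ be the symmetrization isomorphism,
from graphs with $X$-colored legs to diagrams on intervals indexed by $X$. Let
$\sigma$ be its inverse. These maps also exist when the edges carry
\emph{beads}, that is, labels in $\BQ[t^{\pm1}]$. If $D$ is a diagram on
$\uparrow_X$ with $k$ vertices, and $\overline D$ is obtained by erasing the
skeleton and coloring each leg by its interval, then
\begin{equation}\label{eq.pbw}
\sigma(D)\in\overline D+F_{k+1}.
\end{equation}
Indeed, the STU relation writes $D-\chi(\overline D)$ as a combination of
diagrams with $k+1$ vertices and fewer legs, and we induct on the number of
legs.

\subsection*{The Kontsevich integral}
View $K$ as a long knot, so that its Kontsevich integral $Z(K)$ lies in
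$\A(\uparrow)$ and $Z(\mathrm{unknot})=1$. Put $z(K)=\sigma Z(K)\in\A(\star)$,
and let $z_d(K)$ be its part of degree $d$.
\begin{itemize}
\item[(K1)] \cite{LM1,LM2} On framed parenthesized tangles, $Z$ respects
composition and juxtaposition. If $K^{\parallel}$ is a bundle of parallels of
the long knot $K$, arbitrarily oriented and parenthesized alike at both ends,
then $Z(K^{\parallel})=\Par Z(K)$. Here $\Par$ sums over all ways to lift the
legs to the parallel strands, with a factor $-1$ for each leg on a reversed
strand.
\item[(K2)] \cite{BN,LM1} $z_d$ is a Vassiliev invariant of type $d$. The
series $z(K)$ is the exponential, for disjoint union, of a series of connected
graphs with legs. The strut does not occur, since the framing is $0$.
\item[(K3)] \cite{BG,KSA,Kr1} The coefficients $b_{2j}(K)$ of the wheels
$w_{2j}$ in $\log z(K)$ satisfy
$\sum_j b_{2j}(K)h^{2j}=-\frac12\log\Delta_K(e^h)$. In particular $b_2=-a$.
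\end{itemize}

\subsection*{The definition of $\Zrat$}
We follow \cite{GK1}; a summary for knots is in \cite[Section 2.1]{GK2}. Let
$O$ be a round unknot. A \emph{surgery presentation} of a knot $J$ is a framed
link $C\subset S^3\smallsetminus O$, with unimodular linking matrix and with
null-homotopic components, such that surgery on $C$ turns $(S^3,O)$ into
$(S^3,J)$. Let $X$ be its set of components.
\begin{itemize}
\item[(R1)] Cut $C$ along the flat disk bounded by $O$. Slice the resulting
tangle into pieces, and choose a base point on each component of $C$, at an end
of a piece. Apply $Z$ to the pieces, and reglue the skeleta except at the base
points, putting a bead $t^{\pm1}$ at each passage through the disk. Multiply
each component by the fixed series $\nu$, the integral of the closed unknot.
\item[(R2)] Slide the beads off the skeleton and onto the legs, and apply
$\sigma$. The result has the form
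\[
\Zc(C)=e^{W/2}\sqcup R ,
\]
where $R\in 1+F_1$ contains no struts, and $W$ is the equivariant linking
matrix of $C$. We identify a matrix $(W_{ij})$ with the sum over $i,j\in X$ of
the struts from $i$ to $j$ with bead $W_{ij}$.
\item[(R3)] The graph part of the invariant is
\[
\Zrat(J)=N\sqcup\big\langle e^{-W^{-1}/2},R\big\rangle .
\]
The bracket sums over all ways to glue all the legs on its left to all the legs
on its right, matching colors. The normalizing factor $N\in1+F_1$ is a series
of trivalent graphs that depends only on $W(1)$.
\end{itemize}
By \cite{GK1}, the result is independent of all choices.

\begin{proof}[Proof of Theorem \ref{thm.1}]
\emph{Step 1: Untie the pattern.}
Let $H\subset B$ be an unknotted tube around the arcs of the pattern. Then
$V=H\cup\overline{S^3\smallsetminus B}$ is a solid torus, in which $K_0$ has
winding number zero. Let $f_K\colon V\to S^3$ be the embedding that ties $H$
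into the $0$-framed knot $K$ inside $B$, and is the identity elsewhere. Thus
$\tp(K)=f_K(K_0)$.

Write $V$ as an annulus times an interval, and project $K_0$ to the annulus.
Change crossings to make the projection descending from an outermost point.
Since the winding number is zero, the resulting knot $O$ is isotopic in $V$ to
a small round circle. Each change is undone by $\pm1$ surgery on a small circle
around the crossing that has linking number zero with $O$. These circles form a
link $C$, and they bound disjoint disks in $V$. After an isotopy of $V$, we may
assume that $O$ is round, that its flat disk misses $B$, and that $C$ crosses
$H$ in parallel segments with the product framing.

Surgery on $C$ amounts to twisting along its disks, and this takes place inside
$V$. Hence surgery on $C_K=f_K(C)$ turns $O=f_K(O)$ into $\tp(K)$. The images
of the disks show that $C_K$ has a diagonal linking matrix with entries $\pm1$,
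and that its components have linking number zero with $O$. So $C_K$ is a
surgery presentation of $\tp(K)$. It equals $C$ outside $B$, and it is a bundle
$K^{\parallel}$ inside $B$.

\smallskip
\emph{Step 2: Apply the definition.}
In (R1), take $C_K\cap B=K^{\parallel}$ to be one of the pieces. Choose the
other pieces and the base points independently of $K$. For $x\in\A(\star)$, let
$G(x)$ be the result of (R1) and (R2) when $\Par\chi(x)$ is put in the place of
$Z(K^{\parallel})$. The map $G$ is linear and does not lower degrees. By (K1),
\[
\Zc(C_K)=G(z(K)).
\]
Moreover,
\begin{equation}\label{eq.G}
G(F_k)\subset F_k\qquad\text{for all }k.
\end{equation}
To see this, let $x$ be a graph with $k$ vertices. The maps $\chi$ and $\Par$
only attach its legs to the skeleton. Gluing on the other pieces and the copies
of $\nu$ only adds further graphs, and sliding beads only changes labels.
Finally, $\sigma$ loses no vertices, by \eqref{eq.pbw}.

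By (K2) we have $z(K)\in1+F_1$. So \eqref{eq.G} shows that $e^{W/2}$, the
vertex-free part of $\Zc(C_K)$, is the same for all $K$. Hence $W$ and $N$ do
not depend on $K$. Let $\pi$ be the projection that discards graphs containing
a strut, and let $\Phi_n(x)$ be the part with $2n$ vertices of
\[
N\sqcup\big\langle e^{-W^{-1}/2},\ \pi\big(e^{-W/2}\sqcup G(x)\big)\big\rangle .
\]
This is a finite sum, since a strutless graph with at most $2n$ vertices has at
most $6n$ legs. Disjoint union, $\pi$ and the gluing of struts all preserve
$F_k$. By (R3) and \eqref{eq.G}, we have therefore found a linear map $\Phi_n$
on $\A(\star)$ with
\begin{equation}\label{eq.main}
\phi_n(K)=\Phi_n(z(K)),\qquad \Phi_n(F_{2n+1})=0 .
\end{equation}

\smallskip
\emph{Step 3: Count vertices.}
Consider a nonzero strutless graph in $\A(\star)$ with $k$ vertices, $u$ legs
and degree $d=(k+u)/2$. By the AS relation, no two legs meet the same vertex.
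Hence $u\le k$, that is, $d\le k$. Equality means that each vertex carries one
leg, so that the graph is a union of wheels. Odd wheels vanish, again by AS.
With (K2), this gives
\[
z_d(K)\in F_d,\qquad z_{2n}(K)\in\omega_{2n}(K)+F_{2n+1},
\]
where $\omega_{2n}(K)$ is the degree $2n$ part of
$\exp\big(\sum_j b_{2j}(K)w_{2j}\big)$. Now \eqref{eq.main} becomes
\begin{equation}\label{eq.final}
\phi_n(K)=\sum_{d\le 2n}\Phi_n(z_d(K))
=\Phi_n(\omega_{2n}(K))+\sum_{d<2n}\Phi_n(z_d(K)).
\end{equation}
By (K2), the first sum is of type $2n$ and the last sum is of type $2n-1$. The
term $\Phi_n(\omega_{2n}(K))$ is a polynomial in $b_2(K),\dots,b_{2n}(K)$ whose
coefficients do not depend on $K$. By (K3), it is a polynomial in the Conway
coefficients of $K$. This proves (i).

For (ii), note that $z_0=1$ and $\omega_2(K)=-a(K)w_2$. Also $z_1=0$, since the
only graphs of degree $1$ with a leg are the strut and $w_1=0$. So
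\eqref{eq.final} reads
\[
\phi_1(K)=\Phi_1(1)-a(K)\,\Phi_1(w_2).
\]
As $\Phi_1(1)=\phi_1(\mathrm{unknot})$, this is (ii), with
$c_\fp=-\Phi_1(w_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.1}]
Since $\Wh(\mathrm{unknot})$ is the unknot, on which $Q_1$ vanishes, it
suffices to find $\Phi_1(w_2)$. In Step 1 we can take $C$ to be a single circle
around the clasp, with framing $-\e$. Then $C$, $O$ and a meridian of $V$ form
the Borromean rings. In particular $C\cup O$ is an unlink, so $W=(-\e)$. The
circle $C$ runs through $H$, through the disk of $O$, back through $H$, and
back through the disk.

By \eqref{eq.pbw}, we may compute $G(w_2)$ modulo $F_3$ by keeping only the
vertex-free terms of the other factors and forgetting the order of the legs on
the skeleton. Each leg of $w_2$ lands on one of the two strands in $H$. These
have opposite orientations, and they are separated along $C$ by one passage
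through the disk. Therefore
\[
G(w_2)\in e^{W/2}\sqcup w_2'+F_3,
\]
where $w_2'$ is $w_2$ with the same bead $v(t)=\pm t^m(1-t)$ on both legs, for
some integer $m$. The bracket in (R3) joins the two legs through $-W^{-1}=\e$,
as in Kricker's derivation of Casson's surgery formula \cite{Kr2}. The result
is a theta graph, whose new edge carries
$\e\,v(t)v(t^{-1})=\e(2-t-t^{-1})$. Hence
\[
c_\fp=-\Phi_1(w_2)=\e\cdot1\otimes1\otimes(t+t^{-1}-2).
\]

To see that $c_\fp\ne0$, use the usual map to the 2-loop polynomial (see
\cite[Section 2]{Ma}). It sends $f\otimes g\otimes h$ to the sum of the images
of $f(t_1)g(t_2)h(t_3)$ under permutations and simultaneous inversion of the
$t_i$, where $t_1t_2t_3=1$. The image of $c_\fp$ is
$4\e\sum_i(t_i+t_i^{-1}-2)\neq0$.
\end{proof}

\begin{remark}
The series $\Zrat$ is group-like, so its logarithm is its projection to
connected graphs. Composing $\Phi_n$ with this projection shows that Theorem
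\ref{thm.1} holds equally if $Q_n$ is taken to mean the connected part.
\end{remark}

\begin{remark}
The argument in \cite{Ga} passes through the assertion that $\phi_n$ is
additive under connected sum. We do not need this, and for the full invariant
$Q_n$ it can fail. By Corollary \ref{cor.1}, the disconnected part of
$Q_2(\Wh(K))$ is $\frac12a(K)^2\,c_\fp\sqcup c_\fp$, which is not additive.
\end{remark}

\end{document}
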